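\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{A Short Proof of the Suboptimality of Penalized Empirical Risk Minimization in Classification.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Suboptimality of Penalized ERM}
\institute{}
\maketitle

\begin{abstract}
Lecu\'e showed that, even under the margin assumption, selecting one of $M$ binary classifiers is a suboptimal way of aggregating them. He gave one lower bound for all selectors and a larger one, of order $((\log M)/n)^{1/2}$, for empirical risk minimization with a small penalty. We obtain both from a single application of the Cauchy--Schwarz inequality. The proof gives the larger bound for every selector, every penalty and every margin parameter, with an explicit constant. The same step also yields the lower bounds in his theorem on optimal rates of aggregation.
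\end{abstract}

\section{Introduction}

Let $\cX$ be an infinite measurable space whose points are measurable, and let $(X,Y)$ be a random pair in $\cX\times\{-1,1\}$ with law $\pi$. We observe $n\geq1$ independent copies $(X_1,Y_1),\ldots,(X_n,Y_n)$ of this pair. Given a loss $\phi:\R\to\R$, the risk of a classifier $f:\cX\to\R$ is
$$A^\phi(f)=\E[\phi(Yf(X))].$$
Basic examples are the $0$--$1$ loss $\phi_0(t)=\ind_{\{t\leq0\}}$ and the hinge loss $\phi_1(t)=\max(0,1-t)$. The $\phi_0$-risk is minimized by the Bayes rule $f^*$, the sign of $\E[Y|X]$.

Fix a family $\cF$ of $M\geq2$ classifiers with values in $[-1,1]$. We measure how well a statistic $\hat f_n$ mimics the best of them by
$$\cE^\phi_\pi(\hat f_n)=\E[A^\phi(\hat f_n)]-\min_{f\in\cF}A^\phi(f).$$
In \cite{lec} the minimal $\phi$-risk is subtracted from both terms, which leaves their difference unchanged. Throughout, we write
$$r=\min\Big(1,\frac{\log M}{n}\Big).$$

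\begin{definition}[cf. \cite{tsy03,lec}]\label{def}
A sequence $\gamma(n,M)$ is an {\bf optimal rate of aggregation} for $\phi$ if there are $C_1,C_2>0$, depending only on $\phi$, such that for all $M\geq2$:
\begin{enumerate}
\item[i)] for every $\cF$ and $n$, some statistic has $\cE_\pi^\phi\leq C_1\gamma(n,M)$ for all $\pi$;
\item[ii)] there is a family $\cF$ such that, for every $n$ and every statistic, $\cE_\pi^\phi\geq C_2\gamma(n,M)$ for some $\pi$.
\end{enumerate}
\end{definition}

In ii), $\pi$ may depend on $n$, as it does in the proofs of \cite{lec}. This is necessary: for a fixed $\pi$, empirical risk minimization finds a best element of $\cF$ up to an exponentially small probability.

Our purpose is to give a short proof of the main result of Lecu\'e \cite[Theorem 3]{lec}, on the suboptimality of procedures with values in $\cF$. The original proof has two parts. The first uses Kullback--Leibler divergences and a multiple testing lemma. The second uses a concentration inequality, the Berry--Esseen theorem and Gaussian tail estimates. We keep Lecu\'e's classifiers, the coordinates of a discrete cube, but we hide the best one in the law of $X$ and make the label constant. The margin assumption then holds trivially, and the two parts merge. What remains is settled by considering the classifier that is least often selected when $X$ is uniform.

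The ingredients have a history. Lower bounds of order $((\log M)/n)^{1/2}$ for selectors are known in Gaussian models \cite[Proposition 2.1]{jrt}, \cite[Theorem 2.1]{rt} and in density estimation \cite[Theorem 2.1]{bel}; see also \cite{aud07}. The closest result in classification is that of Ben-David and Urner \cite{bu} (see also \cite{bz}). They show that, for some classes of VC dimension $d$, selectors suffer the rate $(d/n)^{1/2}$ even when the labels are deterministic. So the phenomenon in the noiseless case is not new. A cube with one biased coordinate is Shamir's hide-and-seek problem \cite{sha}, which is used with constant labels in \cite{adfs}. Bounding a probability of correct identification by a moment of the likelihood ratio is a known alternative to Fano's inequality (cf. \cite{tsybook,vj,gms}). Our contribution is to combine these ideas into a complete proof of a few lines.

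Section 2 defines the procedures and Section 3 recalls their oracle inequalities. Section 4 states the theorem of \cite{lec} on optimal rates, which we also reprove. The main theorem is in Section 5 and is discussed in Section 6. Section 7 contains the proofs. It opens with that of the main theorem, which uses no other result.

\section{Aggregation Procedures}

Write $A_k^\phi(f)=\frac1k\sum_{i=1}^k\phi(Y_if(X_i))$ for the empirical risk on the first $k$ observations. A {\bf selector} is a statistic with values in $\cF$. Examples are the penalized empirical risk minimizers
$$\tilde f_n^{pERM}\in{\rm Arg}\min_{f\in\cF}\big(A_n^\phi(f)+{\rm pen}(f)\big),$$
for any penalty and any rule for breaking ties. The case ${\rm pen}=0$ is the {\bf ERM}.

For a temperature $\beta>0$, set
$$w_k(f)=\frac{\exp(-kA_k^\phi(f)/\beta)}{Z_k},\qquad g_k=\sum_{f\in\cF}w_k(f)f,$$
where $Z_k$ makes the weights sum to one. The aggregate with exponential weights ({\bf AEW}) is $g_n$ with $\beta=1$. Its cumulative version ({\bf CAEW}) is $\frac1n\sum_{k=1}^ng_k$.

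\section{Exact Oracle Inequalities.}

A loss is called $\beta$-convex if it is twice differentiable and $(\phi')^2\leq\beta\phi''$ on $[-1,1]$. Following \cite{lec}, consider the scale of losses
$$\phi_h(t)=\begin{cases}h\phi_1(t)+(1-h)\phi_0(t)&\text{if }0\leq h\leq1,\\ (h-1)t^2-t+1&\text{if }h>1.\end{cases}$$
For $h>1$, the loss $\phi_h$ is $\beta_h$-convex with $\beta_h=(2h-1)^2/(2(h-1))$. The next bounds are classical (cf. \cite{cbl,jrt}). We include their standard proofs for completeness.

\begin{theorem}\label{upper}
The following holds for all $\cF$, $\pi$ and $n$.
\begin{enumerate}
\item[i)] If $0\leq h\leq1$, the ERM satisfies $\cE_\pi^{\phi_h}\leq6\sqrt r$. If $h=1$, so do the AEW and the CAEW with $\beta=1$.
\item[ii)] If $\phi$ is $\beta$-convex, the CAEW with temperature $\beta$ satisfies $\cE^\phi_\pi\leq(\beta+2B)r$, where $B=\max_{[-1,1]}\phi-\min_{[-1,1]}\phi$.
\end{enumerate}
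\end{theorem}

\section{Optimal Rates of Aggregation.}

The following is \cite[Theorem 2]{lec}; rates for more general losses can be found in \cite{aud09}. The truncation at $1$ in the definition of $r$ is needed because the losses are bounded on $[-1,1]$.

\begin{theorem}\label{rates}
The optimal rate of aggregation for $\phi_h$ is $\sqrt r$ if $0\leq h\leq1$ and $r$ if $h>1$. It is attained by the procedures of Theorem \ref{upper}, with $\beta=\beta_h$ when $h>1$.
\end{theorem}

\section{Suboptimality of Selectors.}

\noindent{\bf Margin Assumption} (cf. \cite{tsy04}){\bf.} {\it For $\kappa\geq1$, the law $\pi$ satisfies {\rm MA($\kappa$)} with constant $c$ if every measurable $f:\cX\to\{-1,1\}$ satisfies
$$\E|f(X)-f^*(X)|\leq c\,\big(A^{\phi_0}(f)-A^{\phi_0}(f^*)\big)^{1/\kappa}.$$}%
Taking $f=-f^*$ shows that $c\geq2$, so the assumption is strongest when $c=2$.

Call a family $\{f_1,\ldots,f_M\}$ of $\{-1,1\}$-valued classifiers {\bf full} if the map $(f_1,\ldots,f_M):\cX\to\{-1,1\}^M$ is onto. Full families exist because $\cX$ is infinite.

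\begin{theorem}\label{main}
Let $\cF$ be a full family of $M\geq2$ classifiers, and let $\phi$ be a loss with $a_\phi=\phi(-1)-\phi(1)>0$. For every $n\geq1$ and every selector $\tilde f_n$, there is a law $\pi$ that satisfies {\rm MA($\kappa$)} with $c=2$ for all $\kappa\geq1$, and for which
\begin{equation}\label{LB}
\E[A^\phi(\tilde f_n)]\geq\min_{f\in\cF}A^\phi(f)+\frac{a_\phi}{18}\min\Big(1,\sqrt{\frac{\log M}{n}}\Big).
\end{equation}
In particular, this holds for every penalized ERM.
\end{theorem}

Theorem \ref{main} contains both assertions of \cite[Theorem 3]{lec}, where it is assumed that $\sqrt{(\log M)/n}\leq1/2$, so that $r=(\log M)/n$.
\begin{itemize}
\item The first is a lower bound $C_3r^{\kappa/(2\kappa-1)}$ for all selectors under MA($\kappa$). It follows from (\ref{LB}) because $r\leq1$ and $\kappa/(2\kappa-1)>1/2$.
\item The second is a lower bound $C_4\sqrt r$ for the penalized ERM, when $\kappa>1$, $|{\rm pen}|\leq C\sqrt{(\log M)/n}$ with $C<\sqrt2/3$, and $n$ exceeds a multiple of $C^2M^{9C^2}\log M$. This is (\ref{LB}), which needs none of these conditions.
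\end{itemize}
Thus $C_3=C_4=a_\phi/18$ will do. The factor $a_\phi$ is unavoidable, as one sees by rescaling $\phi$.

\begin{remark}
The proof applies without change to randomized selectors and to penalties that depend on the data.
\end{remark}

\section{Discussion.}

Let $\phi$ be $\beta$-convex with $a_\phi>0$, for instance $\phi_h$ with $h>1$. By Theorem \ref{upper} the CAEW mimics the best classifier at the rate $r$. By Theorem \ref{main} no selector does better than $\sqrt r$, even under the margin assumption. This is the suboptimality in our title.

It is asked in \cite{lec} whether some selector attains the rate $r^{\kappa/(2\kappa-1)}$ under MA($\kappa$). By Theorem \ref{main}, the answer is no for every $\kappa\geq1$. The exact order is $\sqrt r$, since for binary classifiers inequality (\ref{hoef}) below gives $\cE^\phi_\pi\leq a_\phi\sqrt{(\log M)/(2n)}$ for the ERM. The margin assumption controls the distance to the Bayes rule, and this is of no help when all of $\cF$ is far from that rule.

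Constant labels are only a convenience. If $Y$ is instead independent of $X$ with mean $s\in(0,1]$, the same proof gives (\ref{LB}) with $sa_\phi$ in place of $a_\phi$, and with $c=2/s$.

\section{Proofs.}

\noindent{\bf Proof of Theorem \ref{main}:}
Choose one point of $\cX$ for each sign pattern of $(f_1,\ldots,f_M)$. This identifies a subset $\cS$ of $\cX$ with $\{-1,1\}^M$, in such a way that $f_j(x)=x^j$ on $\cS$. Put $\varepsilon=\sqrt{r/2}<1$. Under $\pi_0$, let $X$ be uniform on $\cS$ and let $Y=1$. For $1\leq j\leq M$, let $\pi_j$ have density $1+\varepsilon x^j$ with respect to $\pi_0$. Write $\PP_j$ and $\E_j$ for probability and expectation when the sample is drawn from $\pi_j$.

Under $\pi_j$ we have $Y=f^*(X)=1$ almost surely. If $f$ is binary and $p$ is the probability that $f(X)=-1$, then MA($\kappa$) with $c=2$ reads $2p\leq2p^{1/\kappa}$, which is true. Also, $X^k$ has mean $\varepsilon\ind_{\{k=j\}}$, so
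\begin{equation}\label{gap}
A^\phi(f_k)=\frac{\phi(1)+\phi(-1)}2-\frac{a_\phi\varepsilon}2\,\ind_{\{k=j\}},\qquad 1\leq k\leq M.
\end{equation}

Now choose $j$ such that $\PP_0(\tilde f_n=f_j)\leq1/M$. The density of $\PP_j$ with respect to $\PP_0$ is $L_j=\prod_{i=1}^n(1+\varepsilon X_i^j)$, and
$$\E_0[L_j^2]=(1+\varepsilon^2)^n\leq e^{nr/2}\leq\sqrt M.$$
By the Cauchy--Schwarz inequality,
$$\PP_j(\tilde f_n=f_j)=\E_0\big[L_j\ind_{\{\tilde f_n=f_j\}}\big]\leq\big(\sqrt M\cdot M^{-1}\big)^{1/2}=M^{-1/4}.$$
Hence, by (\ref{gap}),
$$\cE^\phi_{\pi_j}(\tilde f_n)=\frac{a_\phi\varepsilon}2\,\PP_j(\tilde f_n\neq f_j)\geq\frac{1-2^{-1/4}}{2\sqrt2}\,a_\phi\sqrt r\geq\frac{a_\phi}{18}\sqrt r.\eqno\blacksquare$$

\medskip
\noindent{\bf Proof of Theorem \ref{upper}:}
We omit the superscript $\phi$, and we let $f^\circ$ minimize $A$ over $\cF$. If $\phi$ maps $[-1,1]$ into an interval of length $B$, all the procedures satisfy $\cE_\pi\leq B$. So we may assume that $r=(\log M)/n$.

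i) We use Hoeffding's lemma \cite{hoe}: a centered variable $\xi$ with values in an interval of length $B$ satisfies $\E e^{\lambda\xi}\leq e^{\lambda^2B^2/8}$. With Jensen's inequality, it gives
$$\E\max_{f\in\cF}\big(A(f)-A_k(f)\big)\leq\inf_{\lambda>0}\Big(\frac{\log M}\lambda+\frac{\lambda B^2}{8k}\Big)=B\sqrt{\frac{\log M}{2k}}.$$
Therefore, if random convex weights $w$ satisfy $\sum_fw(f)A_k(f)\leq A_k(f^\circ)+\delta$ for a constant $\delta$, then
\begin{equation}\label{hoef}
\E\sum_fw(f)A(f)\leq A(f^\circ)+\delta+B\sqrt{\frac{\log M}{2k}}.
\end{equation}
Here we can take $B=2$. The ERM is the case $k=n$, $\delta=0$.

For $\beta=1$ we have $k(A_k(f)-A_k(f^\circ))\leq\log(1/w_k(f))$, and the entropy of $w_k$ is at most $\log M$. So $w_k$ satisfies the hypothesis with
$$\delta=\min\big(2,(\log M)/k\big)\leq\sqrt{2(\log M)/k}.$$
The hinge loss is affine on $[-1,1]$, so (\ref{hoef}) gives $\cE_\pi(g_k)\leq2\sqrt{2(\log M)/k}$. This covers the AEW. For the CAEW, average over $k$ and use $\sum_{k\leq n}k^{-1/2}\leq2\sqrt n$ and $4\sqrt2<6$.

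ii) The $\beta$-convexity of $\phi$ means that $e^{-\phi/\beta}$ is concave on $[-1,1]$. Introduce one more independent observation $(X_{n+1},Y_{n+1})$. For $1\leq k\leq n$, Jensen's inequality gives
$$\frac{Z_{k+1}}{Z_k}=\sum_fw_k(f)e^{-\phi(Y_{k+1}f(X_{k+1}))/\beta}\leq e^{-\phi(Y_{k+1}g_k(X_{k+1}))/\beta}.$$
Taking logarithms and summing,
$$\sum_{k=1}^n\phi\big(Y_{k+1}g_k(X_{k+1})\big)\leq\beta\log\frac{Z_1}{Z_{n+1}}\leq\beta\log M-\min_{[-1,1]}\phi+(n+1)A_{n+1}(f^\circ).$$
In expectation, this yields $\sum_{k=1}^n\E[A(g_k)]\leq nA(f^\circ)+\beta\log M+B$. The claim follows from the convexity of $\phi$ and $B\leq2B\log M$.\hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{rates}:}
Theorem \ref{upper} gives point i) of Definition \ref{def}. For point ii), identify a subset $\cS$ of $\cX$ with $\{-1,1\}^M$ and pick a point $o\notin\cS$. Set $f_j(x)=x^j$ on $\cS$ and $f_j=0$ elsewhere. The $f_j$ are orthonormal for the inner product $\langle\cdot,\cdot\rangle$ of the uniform law on $\cS$, whose norm we denote by $\|\cdot\|$.

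Let $q,\theta\in(0,1]$ satisfy $q\theta^2\leq r/2$. Under $\pi_0$, let $X$ be uniform on $\cS$ with probability $q$ and equal to $o$ otherwise, and let $Y$ be an independent uniform sign. Let $\pi_j$ have density $1+\theta yf_j(x)$ with respect to $\pi_0$. Under $\pi_j$ the law of $X$ is unchanged and $\E[Y|X]=\theta f_j(X)$. The likelihood ratio $L_j$ of the sample satisfies $\E_0[L_j^2]=(1+q\theta^2)^n\leq\sqrt M$.

If $u$ is a statistic with $|u|\leq1$, Bessel's inequality gives $\sum_j\langle u,f_j\rangle^2\leq1$. So Lemma \ref{cs} below provides an index $j$ such that
\begin{equation}\label{corr}
\E_j\big[1-\langle u,f_j\rangle\big]\geq1-2^{-1/4}.
\end{equation}
Let $\hat f_n$ be any real-valued statistic, and write $\clip(t)=\max(-1,\min(1,t))$.

\smallskip
{\it Case $0\leq h\leq1$.} Take $q=1$, $\theta=\sqrt{r/2}$ and $\cF=\{f_1,\ldots,f_M\}$. For $y=\pm1$ and $t\in\R$, we have $\phi_1(yt)\geq1-y\clip(t)$ and $\phi_0(yt)\geq(1-y\sign(t))/2$. Hence
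$$\phi_h(yt)\geq\frac{1+h}2\big(1-y\psi(t)\big),\qquad\psi=\frac{2h\clip+(1-h)\sign}{1+h},$$
with equality when $t=\pm1$. Moreover $|\psi|\leq1$ and $\psi(\pm1)=\pm1$. With $u=\psi\circ\hat f_n$, it follows that under $\pi_j$
$$A^{\phi_h}(\hat f_n)-A^{\phi_h}(f_j)\geq\frac{(1+h)\theta}2\big(1-\langle u,f_j\rangle\big).$$
For the index given by (\ref{corr}), we obtain $\cE^{\phi_h}_{\pi_j}(\hat f_n)\geq\sqrt r/18$.

\smallskip
{\it Case $h>1$.} Put $b=h-1$. Take $q=r/2$, $\theta=\min(1,2b)$, $\rho=\theta/(2b)\leq1$ and $\cF=\{\rho f_1,\ldots,\rho f_M\}$. This family does not depend on $n$. Under $\pi_j$, we have $A^{\phi_h}(g)=1+\E[bg(X)^2-\theta g(X)f_j(X)]$. Complete the square and set $u=\clip(\hat f_n/\rho)$. Then
$$A^{\phi_h}(\hat f_n)-A^{\phi_h}(\rho f_j)\geq bq\|\hat f_n-\rho f_j\|^2\geq bq\rho^2\|u-f_j\|^2\geq bq\rho^2\big(1-\langle u,f_j\rangle\big)^2.$$
For the index given by (\ref{corr}), Jensen's inequality yields
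$$\cE^{\phi_h}_{\pi_j}(\hat f_n)\geq bq\rho^2(1-2^{-1/4})^2\geq\min\Big(b,\frac1{4b}\Big)\frac r{80}.\eqno\blacksquare$$

\medskip
The lemma just used is the last step of the proof of Theorem \ref{main}, with indicators replaced by general random variables.

\begin{lemma}\label{cs}
Let $\PP_1,\ldots,\PP_M$ have densities $L_1,\ldots,L_M$ with respect to $\PP_0$, with $\E_0[L_j^2]\leq\sqrt M$ for all $j$. If random variables $T_1,\ldots,T_M$ satisfy $\sum_jT_j^2\leq1$, then $\E_j[T_j]\leq M^{-1/4}$ for some $j$.
\end{lemma}

\noindent{\bf Proof:} Choose $j$ with $\E_0[T_j^2]\leq1/M$, and apply the Cauchy--Schwarz inequality to $\E_j[T_j]=\E_0[L_jT_j]$.\hfill$\blacksquare$

\end{document}
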